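# Optimal estimation of weak dynamic factors under strongly correlated white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For regression with latent factors of strength $p^{1-\delta}$, Chang, Guo and Yao estimate the loading space at rate $p^\delta T^{-1/2}$, provided $p^{2\delta}=o(T)$. Later work obtains $p^{\delta/2}T^{-1/2}$ when the noise covariance has bounded operator norm. We obtain this faster rate for noise with any number of eigenvalues exceeding the factor strength, provided their eigenvectors do not mask the loading space. The result allows regressors, nonstationarity, polynomial $\alpha$-mixing and finitely many moments, and holds for $p^\delta\log p=o(T)$. More generally, we determine the minimax rate for every degree of masking in stationary $\beta$-mixing models. We also show that the original estimator can be inconsistent where ours is rate optimal, and that our additional moment condition cannot be dropped.

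## 1. The problem and earlier results

Chang, Guo and Yao [CGY] study the model
$$y_t=Dz_t+\eta_t,\qquad \eta_t=Ax_t+\varepsilon_t,\qquad t=1,\dots,T.$$
Here $y_t\in\mathbb R^p$ and $z_t\in\mathbb R^m$ are observed, $x_t\in\mathbb R^r$ is latent, $A^\top A=I_r$, and $\varepsilon_t$ is white noise with covariance $\Sigma_\varepsilon$. All variables have mean zero. The integers $m,r,\bar k$ are fixed, $r$ is known, and
$$\mathbb E z_t\eta_t^\top=0,\qquad \mathbb E\varepsilon_t\eta_{t-k}^\top=0\quad(1\le k\le\bar k).$$
The loss is $\operatorname{dist}(\hat A,A)=\|\hat A\hat A^\top-AA^\top\|$.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\sigma_j$ for the $j$th largest singular value. The $L^q$ norm of $|X|$, or of $\|X\|_F$ for a matrix, is $\|X\|_q$. Limits are taken as $T\to\infty$ along any sequence of models satisfying the assumptions with fixed constants. "W.h.p." means with probability tending to one.

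Conditions 2.1–2.3 of [CGY] imply the following, which we assume throughout.

**(A)** For some $\gamma>2$, the strong mixing coefficients of $(z_t,\eta_t)$ satisfy $\sum_j\alpha(j)^{1-2/\gamma}\le C$. Every coordinate of $z_t$ and $\eta_t$ has $L^{2\gamma}$ norm at most $C$, and $\mathbb Ez_tz_t^\top\succeq cI$.

Let $\Sigma_x(k)$ and $\Sigma_{x\varepsilon}(k)$ be the time averages of $\mathbb Ex_tx_{t-k}^\top$ and $\mathbb Ex_t\varepsilon_{t-k}^\top$. Suppose that, for $1\le k\le\bar k$, the singular values of the former have order $p^{1-\delta}$ and those of the latter lie in $[\kappa_1,\kappa_2]$. The main theorem of [CGY], Theorem 2.1, extends Lam, Yao and Bathia [LYB]. In subspace form it gives
$$\operatorname{dist}(\hat A,A)=\begin{cases}O_p(p^\delta T^{-1/2}),&\kappa_2=o(p^{1-\delta}),\\ O_p(\kappa_1^{-2}\kappa_2\,pT^{-1/2}),&p^{1-\delta}=o(\kappa_1),\end{cases}\tag{1}$$
provided the rate tends to zero.

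The best subsequent results known to me are these.

- Qiao, Wang, Yao and Zhang [QWYZ, Theorem 1] obtain $p^{\delta/2}T^{-1/2}$ for $p^\delta=o(T)$ and $T=O(p)$. They assume stationary $\psi$-mixing factors and noise that is a bounded linear transform of an i.i.d. array. Related bounds appear in [ZPYZ] and, for Gaussian noise, in [CYZ]. These rates require $\|\Sigma_\varepsilon\|=O(1)$. Unlike the present paper, [QWYZ] and [ZPYZ] permit some serial correlation in the noise.
- Gao and Tsay [GT1, GT2] allow a fixed number of diverging noise eigenvalues. They estimate the loading space by the same eigenanalysis as [CGY]. Theorem 3(b) shows that one such eigenvalue can hold this estimator to the slow rate.
- Zhao and Chen [ZC] improve (1) for certain factor strengths when $\Sigma_\varepsilon$ has known sparse support.

## 2. Main results

Fix a ridge parameter $0<\lambda\le p$ and let $\Sigma_t=\mathbb E\eta_t\eta_t^\top$. Our additional assumption is:

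**(M$_\lambda$)** For a constant $\nu\ge1$ and all $u,t,t'$,
$$\|u^\top\eta_t\|_{2\gamma}^2\le\nu\,u^\top(\Sigma_{t'}+\lambda I)u .$$

Condition (M$_p$) follows from (A). The strongest version, (M$_0$), holds if $\Sigma_t\preceq C\Sigma_{t'}$ for all $t,t'$ and $\eta_t$ is Gaussian, or is any linear transform of independent standardized variables with bounded $2\gamma$th moments. It does not restrict the spectrum of $\Sigma_\varepsilon$.

Define
$$\Gamma_k=\frac1{T-k}\sum_{t>k}\mathbb E\eta_t\eta_{t-k}^\top,\qquad S=\Gamma_0+\lambda I,\qquad K_k=S^{-1/2}\Gamma_kS^{-1/2},$$
$$\mathbf K=[K_1,\dots,K_{\bar k}],\qquad \rho=\sigma_r(\mathbf K),\qquad\theta=\sigma_r(S^{1/2}\mathbf K),\qquad d=p/\lambda .$$
Thus $\rho$ is a ridge canonical correlation between present and past, $\theta^2$ measures the predictable variance in the weakest direction, and $d$ is an effective dimension.

**Theorem 1.** *Assume (A) and (M$_\lambda$). In each of the following regimes, the corresponding estimator of Section 3 satisfies*
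$$\operatorname{dist}(\hat A,A)=O_p\Big(\frac1\theta\sqrt{\frac pT}\Big).$$

- **(I)** $d=o(\rho\sqrt T)$.
- **(II)** $\rho\ge c>0$ *and* $d\log(2d)=o(T)$.
- **(III)** $d=o(\rho^2T)$, *and $(z_t,\eta_t)$ is weakly stationary with $\beta$-mixing coefficients $\beta(j)\le C/j$.*

Theorem 1 contains (1) with no additional assumption. Take $\lambda=p$ and put $\sigma=\sigma_r([\Gamma_1,\dots,\Gamma_{\bar k}])$. Since $pI\preceq S\preceq CpI$, regime I gives the rate $p/(\sigma\sqrt T)$ whenever this tends to zero. In the two cases of (1), $\sigma\gtrsim p^{1-\delta}$ and $\sigma\gtrsim\kappa_1$ respectively. The second case therefore improves by the factor $\kappa_1/\kappa_2$.

The main gain comes from smaller $\lambda$. For $0<s\le v\le p$, consider:

**(F$_{s,v}$)** There are $F\in\mathbb R^{p\times r}$ and $1\le k\le\bar k$ with
$$\|F\|\le C,\qquad\|F^\top\Gamma_0F\|\le Cv,\qquad\sigma_r(F^\top\Gamma_kF)\ge cs .$$
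The matrix $F$ need not be known.

**Corollary 2.** *Assume (A), (M$_v$) and (F$_{s,v}$), and take $\lambda=v$. Then*
$$\operatorname{dist}(\hat A,A)=O_p\Big(\frac{\sqrt{pv}}{s\sqrt T}\Big)\tag{2}$$
*in each of these cases:*

- **(I)** $p/s=o(\sqrt T)$.
- **(II)** $v\asymp s$ *and* $(p/s)\log(2p/s)=o(T)$.
- **(III)** *The process is weakly stationary with $\beta(j)\le C/j$. No growth condition is needed.*

*Proof.* For $\lambda\le v$ we have $\|S^{1/2}F\|^2\le Cv$. The identity $F^\top\Gamma_kF=F^\top S^{1/2}K_kS^{1/2}F$ then gives $\rho\gtrsim s/v$ and $\theta\gtrsim s/\sqrt v$. Apply Theorem 1. In case III its growth condition holds if the rate in (2) tends to zero. Along subsequences where the rate stays away from zero, (2) is trivial. ∎

In the first case of (1), (F$_{s,v}$) always holds with $s=p^{1-\delta}$, $v=p$ and $F=A$. It holds with $v=s$ if, in addition:

- $\|\operatorname{Var}x_t\|\le Cs$;
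- the loading space makes an angle bounded away from zero with the span of the eigenvectors of $\Sigma_\varepsilon$ whose eigenvalues exceed $Cs$.

Indeed, if $\Pi$ projects onto the orthogonal complement of that span, take $F=\Pi A(A^\top\Pi A)^{-1}$. A similar angle condition, for finitely many eigenvectors, appears in [GT2].

With $v=s$, the rate (2) is $p^{\delta/2}T^{-1/2}$, and case II requires only $p^\delta\log p=o(T)$. For example, when $p\asymp T$, the first case of (1) requires $\delta<1/2$, whereas we allow every $\delta<1$. Under (M$_0$), $\delta$ need not be known: the choice $\lambda=p(\log T)^2/T$ gives the same rate whenever it is at most $s$.

**Theorem 3 (sharpness).** *Let $r=\bar k=1$ and $p\ge2$, with no regressors.*

**(a)** *For all $0<s\le v\le p$ there are two stationary 1-dependent Gaussian models satisfying (A), (M$_0$) and (F$_{s,v}$) with the following property. Under one of them, any given estimator has error at least $c\min\{1,\sqrt{pv}/(s\sqrt T)\}$ with probability at least $1/4$.*

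**(b)** *If $s=o(p)$, there is a stationary 1-dependent Gaussian model satisfying (A), (M$_0$) and (F$_{s,s}$) in which the estimator of [CGY] obeys*
$$\min\{1,p/(s\sqrt T)\}\big/\operatorname{dist}(\hat A,A)=O_p(1).$$

**(c)** *If $p/s\ge\sqrt T$, no estimator is uniformly consistent under (A) and (F$_{s,s}$) alone. This remains true under weak stationarity, $\beta(j)\le C/j$ and $\|\Sigma_\varepsilon\|\le2s$.*

Thus (2), truncated at 1, is the minimax rate in all three cases of Corollary 2. Part (a) with $v=p$ shows that the first rate in (1) cannot be improved uniformly under the hypotheses of [CGY] alone. Outside the stationary $\beta$-mixing class, we make no claim beyond regimes I and II.

## 3. The estimators

For a time interval $\mathcal I$, let $\hat D_{\mathcal I}$ be the least squares estimator computed on $\mathcal I$, with residuals $\hat\eta_t$. Let $\hat\Gamma_{\mathcal I,k}$ be the average of $\hat\eta_t\hat\eta_{t-k}^\top$ over pairs $t,t-k\in\mathcal I$. All lagged averages below follow this convention.

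In each regime, $\hat A$ consists of the $r$ leading left singular vectors of a matrix $N$.

**Regime I.** Use the whole sample and put $W=(\hat\Gamma_0+\lambda I)^{-1/2}$. Let $\hat Q$ contain the $r$ leading right singular vectors of $[W\hat\Gamma_1W,\dots,W\hat\Gamma_{\bar k}W]$, partitioned into $p\times r$ blocks $\hat Q_k$. Set
$$N=\sum_{k=1}^{\bar k}\hat\Gamma_kW\hat Q_k.$$

For the other two regimes, cut the sample into $J$ consecutive blocks $\mathcal I_j$ of length $n=\lfloor T/J\rfloor$. Write $\hat\Gamma_{j,k}=\hat\Gamma_{\mathcal I_j,k}$ and put
$$W=(\hat\Gamma_{1,0}+\lambda I)^{-1/2},\qquad\tilde y_t=W(y_t-\hat D_{\mathcal I_1}z_t).$$

**Regime II.** Take $J$ to be a sufficiently large constant, depending only on $\nu$, $\bar k$ and the lower bound for $\rho$. Let
$$h=\{T/(d\log 2d)\}^{1/3},\qquad g=\lceil hd\rceil,\qquad b=\lfloor n/(2g)\rfloor .$$
Then $h\to\infty$ and $g=o(T)$. Let $\operatorname{clip}_h$ replace each singular value of a matrix by its minimum with $h$.

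For $i\ge3$, cut $\mathcal I_i$ into $2b$ pieces of length $g$, discarding the remainder. On each piece, average $\tilde y_t\tilde y_{t-k}^\top$ and apply $\operatorname{clip}_h$. Average the $2b$ results, and let $\check K_{i,k}$ be the best rank-$r$ approximation of that average. Set
$$N=J^{-2}\sum_{k=1}^{\bar k}\sum_{j=5}^J\sum_{i=3}^{j-2}\hat\Gamma_{j,k}W\check K_{i,k}^\top .$$

**Regime III.** Take $J=5$, $R=r+2m$ and $L=\lceil\log_2d\rceil+1$. For $1\le l\le L$ put
$$q_l=2^{L-l+1}R,\qquad n_l=\lfloor n/(4l^2)\rfloor .$$
Inside $\mathcal I_3$ choose successive pieces of lengths $n_l$, each preceded by a gap of the same length. They fit because $\sum l^{-2}<2$.

Fix $k$ and start from $P_0=Q_0=I$. At step $l$, let $\hat Z_l$ be the average of $P_{l-1}\tilde y_t\tilde y_{t-k}^\top Q_{l-1}$ over piece $l$. Let $P_l$ and $Q_l$ project onto its $q_l$ leading left and right singular vectors, omitting those with singular value zero. Put $Q^{(k)}=Q_L$ and
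$$N=[\hat\Gamma_{5,1}WQ^{(1)},\dots,\hat\Gamma_{5,\bar k}WQ^{(\bar k)}].$$

These constructions draw on ridge canonical correlation [V], the weighting of lagged variables in [QWYZ], split-sample instruments [AK], and successive halving in bandit problems [KKS].

## 4. Preliminaries

We use the dimension-free covariance inequality of Dehling and Philipp [DP]. Suppose $X,Y$ take values in a Euclidean space and generate $\sigma$-fields with strong mixing coefficient at most $\alpha$. If $1/q+1/q'<1$, with $q,q'\le\infty$, then
$$|\mathbb E\langle X,Y\rangle-\langle\mathbb EX,\mathbb EY\rangle|\le C\alpha^{1-1/q-1/q'}\|X\|_q\|Y\|_{q'},\tag{3}$$
where $C$ is absolute. Note also that (A) and monotonicity give $\alpha(j)\le C/j$.

Inequality (3) has two consequences. First, if $X_t$ depends only on times $t-\bar k,\dots,t$, summing covariances gives
$$\Big\|\frac1{|\mathcal I|}\sum_{t\in\mathcal I}(X_t-\mathbb EX_t)\Big\|_2^2\le\frac C{|\mathcal I|}\max_t\|X_t\|_\gamma^2 .\tag{4}$$
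Second, if random matrices $\Delta,B$ have mixing coefficient at most $\alpha$ and $\|B\|_F\le1$, then for every $x>0$,
$$\mathbb E\big[\|\Delta B\|_F^2\,1\{\|\Delta\|_F^2\le x\}\big]\le\|\mathbb E\Delta^\top\Delta\|+C\alpha x .\tag{5}$$
To see this, apply (3) with $q=q'=\infty$ to $\Delta^\top\Delta\,1\{\|\Delta\|_F^2\le x\}$ and $BB^\top$, and use $\operatorname{tr}\mathbb EBB^\top\le1$.

Put $\xi_t=S^{-1/2}\eta_t$ and $\zeta_t=(\xi_t^\top,z_t^\top)^\top$. By (A), and by (M$_\lambda$) averaged over $t'$,
$$\|\eta_t\|_{2\gamma}^2\le Cp,\qquad\|\zeta_t\|_{2\gamma}^2\le Cd,\qquad\|u^\top\xi_t\|_{2\gamma}^2\le\nu|u|^2 .$$
In particular $\|\mathbb E\xi_t\xi_{t-k}^\top\|\le\nu$. Hence $\rho\le C$, and $d=o(T)$ in all three regimes.

Let $\Delta$ be the centred average of $\zeta_t\zeta_{t-k}^\top$ over an interval of length $n'\ge2\bar k$. By (4) and Hölder's inequality, for unit vectors $u,u'$,
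$$\mathbb E(u^\top\Delta u')^2\le\frac C{n'},\qquad\mathbb E|\Delta u|^2+\mathbb E|\Delta^\top u|^2\le\frac{Cd}{n'},\qquad\mathbb E\|\Delta\|_F^2\le\frac{Cd^2}{n'} .\tag{6}$$

Write $\Gamma_{\mathcal I,k}$ for the average of $\mathbb E\eta_t\eta_{t-k}^\top$ over $\mathcal I$.

**Lemma 4.** *Let $|\mathcal I|\asymp T$ and $0\le k\le\bar k$. Let $E$ be either $(\hat\Gamma_{\mathcal I,k}-\Gamma_{\mathcal I,k})S^{-1/2}$ or $(\hat\Gamma_{\mathcal I,k}-\Gamma_{\mathcal I,k})^\top S^{-1/2}$. Suppose $\|B\|_F=O_p(1)$, where $B$ is deterministic or depends only on data at least $cT$ steps before $\mathcal I$. Then*
$$\|\hat D_{\mathcal I}-D\|_F=O_p(\sqrt{p/T}),\qquad\|E\|_F=O_p(\sqrt{pd/T}),\qquad\|EB\|_F=O_p(\sqrt{p/T}).$$

*Proof.* Write av for averages over $\mathcal I$ and let $\Omega=\operatorname{av}(z_tz_t^\top)$. By (A) and (4), $\|\Omega^{-1}\|=O_p(1)$. Since $\hat D_{\mathcal I}-D=\operatorname{av}(\eta_tz_t^\top)\Omega^{-1}$, the first claim follows from (4).

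Let $\Delta_1$ be the centred version of $\operatorname{av}(\eta_t\xi_{t-k}^\top)$. Let $\Delta_2=\operatorname{av}(z_t\xi_t^\top)$, which has mean zero. For the first form of $E$,
$$E=\Delta_1-(\hat D_{\mathcal I}-D)\operatorname{av}(z_t\xi_{t-k}^\top)-\operatorname{av}(\hat\eta_tz_{t-k}^\top)\Omega^{-1}\Delta_2 .$$
The two displayed averages have operator norms $O_p(1+\sqrt{d/T})$ and $O_p(\sqrt p)$. By (4), each $\Delta\in\{p^{-1/2}\Delta_1,\Delta_2\}$ satisfies
$$\mathbb E\|\Delta\|_F^2\le Cd/T,\qquad\|\mathbb E\Delta^\top\Delta\|\le C/T .$$
This proves the second claim and shows that $\|\Delta\|_F\le1$ w.h.p. Applying (5) to $B/(1+\|B\|_F)$, with $x=1$ and $\alpha\le C/T$, gives $\|\Delta B\|_F=O_p(T^{-1/2})$. This proves the third claim. For the second form of $E$, interchange $t$ and $t-k$. ∎

We also need a standard perturbation bound. Let $Z$ have rank $r$ and column projection $P$, and let $\hat P$ project onto the $r$ leading left singular vectors of $Z+E$. Then $\|(I-\hat P)Z\|\le\sigma_{r+1}(Z+E)+\|E\|\le2\|E\|$, so
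$$\|\hat P-P\|\le2\|E\|/\sigma_r(Z).\tag{7}$$

Let $\mathcal U$ be the column space of $S^{-1/2}A$. For $1\le k\le\bar k$, it contains the columns of every $\mathbb E\xi_t\xi_{t-k}^\top$.

**Lemma 5.** *The conclusion of Theorem 1 holds if there is a matrix $N_0$, with columns in $\mathcal U$, such that*
$$\|N-S^{1/2}N_0\|=O_p(\sqrt{p/T})\tag{8}$$
*and, w.h.p.,*
$$|N_0^\top u|\ge c|\mathbf K^\top u|\quad\text{for all }u\in\mathcal U.\tag{9}$$

*Proof.* Both $N_0^\top$ and $\mathbf K^\top$ vanish on $\mathcal U^\perp$, so (9) gives $N_0N_0^\top\succeq c^2\mathbf K\mathbf K^\top$. Hence $\sigma_r(S^{1/2}N_0)\ge c\theta$, and $S^{1/2}N_0$ has the same column space as $A$. Apply (7). ∎

## 5. Proof of Theorem 1 in regime I

Put $\Delta_k=S^{-1/2}(\hat\Gamma_k-\Gamma_k)S^{-1/2}$ for $0\le k\le\bar k$. Let $\Pi$ project onto the span of all rows and columns of $K_1,\dots,K_{\bar k}$. It is deterministic and has bounded rank. Lemma 4 and $\|S^{-1}\|\le d/p$ give
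$$\|\Delta_k\|=O_p(d/\sqrt T)=o_p(\rho),\qquad\|\Delta_k\Pi\|+\|\Delta_k^\top\Pi\|=O_p(\sqrt{d/T}).$$

Let $V=WS^{1/2}$. Then $V^\top V=(I+\Delta_0)^{-1}=I+o_p(1)$ and $W\hat\Gamma_kW=V(K_k+\Delta_k)V^\top$. Let $\hat Q_0$ and $\Lambda$ contain the left singular vectors and singular values corresponding to $\hat Q$. W.h.p., $\|\Lambda^{-1}\|\le2/\rho$ and the matrices $B_k=V^\top\hat Q_k$, $0\le k\le\bar k$, have norm at most 2. The singular vector equations read
$$(I+\Delta_0)B_0=\sum_{k\ge1}(K_k+\Delta_k)B_k\Lambda^{-1},\qquad(I+\Delta_0)B_k=(K_k+\Delta_k)^\top B_0\Lambda^{-1}\quad(k\ge1).$$

Multiply these by $I-\Pi$, which removes every term containing $K_k$. In the remaining error terms, split each $B_k$ as $\Pi B_k+(I-\Pi)B_k$. For $x=\max_k\|(I-\Pi)B_k\|$ we obtain
$$x\le O_p(\rho^{-1}\sqrt{d/T})+o_p(1)\,x.$$
Therefore $x=O_p(\rho^{-1}\sqrt{d/T})=o_p(d^{-1/2})$.

Take $N_0=\sum_{k\ge1}K_kB_k$. By the same splitting and Lemma 4,
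$$\|N-S^{1/2}N_0\|=\Big\|\sum_{k\ge1}(\hat\Gamma_k-\Gamma_k)S^{-1/2}B_k\Big\|\le O_p(\sqrt{p/T})+O_p(\sqrt{pd/T})\,x .$$
This proves (8).

Next, $N_0^\top u=\hat Q^\top w$, where $w$ stacks the vectors $VK_k^\top u$. The vector $w$ lies in the row space of $[VK_kV^\top]_k$. By (7), applied to transposes, this space is at distance $o_p(1)$ from the span of $\hat Q$. Hence $|N_0^\top u|=(1+o_p(1))|\mathbf K^\top u|$ uniformly in $u$, which proves (9). ∎

## 6. Concentration and whitening

When $d\gg\sqrt T$, the Frobenius bound in (6) no longer tends to zero. The next lemma replaces it. It adapts the Golden–Thompson method [AW] and spectral truncation [M]. Taking logarithms at each step makes the past enter through matrices of bounded Frobenius norm, so (3) can take the place of independence.

**Lemma 6.** *In regime II, fix a block and $0\le k\le\bar k$. Let $Z_l$ be the average of $\zeta_t\zeta_{t-k}^\top$ over its $l$th piece of length $g$. Suppose $\|G\|\le C$, where $G$ is deterministic or depends only on data at least $g$ steps before the block. Then, for large $T$,*
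$$\mathbb E\Big\|\frac1{2b}\sum_{l=1}^{2b}\big\{\operatorname{clip}_h(GZ_lG^\top)-G(\mathbb EZ_l)G^\top\big\}\Big\|\le\frac Ch .$$

*Proof.* Treat the odd and even pieces separately, and relabel either family $1,\dots,b$. Each piece then has mixing coefficient at most $C/g$ with the $\sigma$-field generated by $G$ and the earlier pieces. We may assume $Z_l$ is symmetric, by replacing it with $\begin{pmatrix}0&Z_l\\Z_l^\top&0\end{pmatrix}$ and $G$ with $\operatorname{diag}(G,G)$. This operation commutes with clipping and preserves (6).

*Truncation.* Put $\Delta_l=Z_l-\mathbb EZ_l$ and $\Delta_l'=\Delta_l1\{\|\Delta_l\|_F^2\le g\}$, and define
$$Y_l=G(\mathbb EZ_l+\Delta_l')G^\top,\qquad M_l=G(\mathbb EZ_l+\mathbb E\Delta_l')G^\top .$$
By (6), $\mathbb P(\Delta_l'\ne\Delta_l)\le Cd^2/g^2\le C/h^2$. Cauchy–Schwarz and (6) then give $\|\mathbb E\Delta_l'\|\le C/h$. Clipped matrices have norm at most $h$, so replacing the summands by $\operatorname{clip}_h(Y_l)-M_l$ costs at most $C/h$ in expectation.

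*A potential.* Let $H_l=(\operatorname{clip}_h(Y_l)-M_l)/(2h)$. Since $\|M_l\|\le C\le h$, we have $\|H_l\|\le1$. Put
$$X_l=\sum_{i\le l}H_i,\qquad\Psi_l=d^2+\operatorname{tr}(\cosh X_l-I).$$
The Golden–Thompson inequality $\operatorname{tr}e^{X+H}\le\operatorname{tr}(e^Xe^H)$ and the bound $e^{\pm H_l}\preceq I\pm H_l+H_l^2$ give
$$\Psi_l-\Psi_{l-1}\le\langle\sinh X_{l-1},H_l\rangle+\langle\cosh X_{l-1},H_l^2\rangle .$$
Moreover, $\pm(\operatorname{clip}_h(Y_l)-Y_l)\preceq Y_l^2/h$ and $H_l^2\preceq(Y_l^2+M_l^2)/(2h^2)$. Therefore
$$\Psi_l-\Psi_{l-1}\le\frac1{2h}\langle\sinh X_{l-1},Y_l-M_l\rangle+\frac1{h^2}\langle\cosh X_{l-1},Y_l^2+M_l^2\rangle .\tag{10}$$
Divide by $\Psi_{l-1}$ and take expectations.

For the first term, the identity $\sinh^2=(\cosh-1)^2+2(\cosh-1)$ and $d\ge1$ imply $\|\sinh X_{l-1}\|_F\le\Psi_{l-1}$. So (3), with exponents $\infty$ and 2, gives
$$\mathbb E\big\langle G^\top(\sinh X_{l-1})G/\Psi_{l-1},\ \Delta_l'-\mathbb E\Delta_l'\big\rangle\le Cg^{-1/2}\cdot dg^{-1/2}\le C/h .$$

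For the second term, put $\varrho=(\cosh X_{l-1}-I)/\Psi_{l-1}$. Then $\varrho\succeq0$, $\operatorname{tr}\varrho\le1$ and $\cosh X_{l-1}/\Psi_{l-1}\preceq\varrho+d^{-2}I$. By (5) with $x=g$, and by (6),
$$\mathbb E\langle\varrho,Y_l^2+M_l^2\rangle\le C+C\,\mathbb E\|\Delta_l'G^\top\varrho^{1/2}\|_F^2\le C\{1+d/g+g\alpha(g)\}\le C .$$
Also $\mathbb E\operatorname{tr}(Y_l^2+M_l^2)\le Cd^2$.

*Conclusion.* By (10) and $\log(1+x)\le x$, we get $\mathbb E\log(\Psi_l/\Psi_{l-1})\le C/h^2$. Since $\Psi_0=d^2$ and $\Psi_b\ge e^{\|X_b\|}/2$,
$$\frac{2h}b\,\mathbb E\|X_b\|\le\frac{Ch\log(2d)}b+\frac Ch\le\frac Ch .$$
The last step uses $b\asymp T/(hd)$ and the definition of $h$. ∎

From now on $W$ is computed on $\mathcal I_1$, and
$$V=WS^{1/2},\qquad U=S^{-1/2}(\hat D_{\mathcal I_1}-D),\qquad G=V[I,-U].$$
Then $\tilde y_t=G\zeta_t$, and $\|U\|=O_p(\sqrt{d/T})$ by Lemma 4.

**Lemma 7.** *In regimes II and III, $\|V\|^2\le3\nu$ w.h.p. For any deterministic subspace of bounded dimension, w.h.p. $|Vu|^2\ge|u|^2/(3\nu)$ throughout that subspace.*

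*Proof.* Let $\Xi$ and $\Omega$ be the averages of $\xi_t\xi_t^\top$ and $z_tz_t^\top$ over $\mathcal I_1$. Then
$$(V^\top V)^{-1}=\Xi+\lambda S^{-1}-U\Omega U^\top,$$
and the last term has norm $o_p(1)$. By (M$_\lambda$), the eigenvalues of $\mathbb E\Xi+\lambda S^{-1}$ lie in $[1/(2\nu),2\nu]$.

On a deterministic subspace of bounded dimension, (6) therefore gives $u^\top(V^\top V)^{-1}u\le3\nu|u|^2$ w.h.p. The second assertion follows from $|u|^4\le|Vu|^2\,u^\top(V^\top V)^{-1}u$.

For the first assertion it suffices to prove
$$\Xi\succeq\mathbb E\Xi-o_p(1)I.\tag{11}$$
In regime II, apply Lemma 6 with $k=0$ and the deterministic matrix $[I,0]$. Clipping and discarding the remainder can only decrease a sum of positive semidefinite matrices, and $2bg/n\to1$. This gives (11).

In regime III we use truncation, in the spirit of [KM]. Fix $a>0$ and an integer $q\ge1$, and let $\varphi(x)=\min(x^2,a^2)$. Split $\mathcal I_1$ into residue classes modulo $q$. Within each class, Berbee's coupling lemma [B] gives independent vectors $\xi_t^*$, distributed as $\xi_t$, with $\mathbb P(\xi_t^*\ne\xi_t)\le\beta(q)$. The function $\varphi$ is $2a$-Lipschitz and $\mathbb E|\xi_t|^2\le Cd$. Symmetrization and the Rademacher contraction inequality, applied in each class, give
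$$\mathbb E\sup_{|u|\le1}\frac1n\sum_{t\in\mathcal I_1}\{\mathbb E\varphi(u^\top\xi_t)-\varphi(u^\top\xi_t)\}\le a^2\beta(q)+Ca\sqrt{qd/n}.$$
Also $0\le x^2-\varphi(x)\le x^4/a^2$, so the truncation bias is at most $\nu^2/a^2$. Let $T\to\infty$, then $q\to\infty$, then $a\to\infty$. This proves (11). ∎

In particular $\|G\|\le C$ w.h.p. Expanding $G$ gives
$$G\,\mathbb E(\zeta_t\zeta_{t-k}^\top)\,G^\top=V\,\mathbb E(\xi_t\xi_{t-k}^\top)\,V^\top+O_p(\sqrt{d/T})\tag{12}$$
in operator norm, uniformly in $t$. The remainder has rank at most $2m$.

## 7. Proof of Theorem 1 in regimes II and III

### Regime II

Put $K_{i,k}=S^{-1/2}\Gamma_{\mathcal I_i,k}S^{-1/2}$. This matrix has columns in $\mathcal U$ and norm at most $\nu$.

Apply Lemma 6 to $G1\{\|G\|\le C\}$. By (12), and since $g\to\infty$ and $g/n\to0$, the clipped average on block $i$ equals $VK_{i,k}V^\top+o_p(1)$ in operator norm. Taking the best rank-$r$ approximation at most doubles this error and leaves an error of rank at most $2r$. Hence
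$$\|\check K_{i,k}-VK_{i,k}V^\top\|_F=o_p(1).$$

For $j\ge i+2$, Lemma 4 applies on $\mathcal I_j$ with $B=V^\top\check K_{i,k}^\top$. Since $J$ is fixed, (8) holds with
$$N_0=J^{-2}\sum K_{j,k}V^\top\check K_{i,k}^\top=HV^\top+o_p(1),\qquad H=J^{-2}\sum K_{j,k}V^\top VK_{i,k}^\top .$$
Both sums run over the same indices as in $N$. The columns of $N_0$, and both the rows and columns of $H$, lie in $\mathcal U$.

Let $\bar K_k=J^{-1}\sum_{i=3}^JK_{i,k}$. For large $T$, $\|\bar K_k-K_k\|\le3\nu/J$. Let $u\in\mathcal U$ be a unit vector, and expand $\sum_k|V\bar K_k^\top u|^2$ over pairs $(i,j)$. The pairs with $|i-j|\ge2$ contribute exactly $2u^\top Hu$. There are at most $3J$ other pairs.

Apply Lemma 7 on the span of $\mathcal U$ and the row spaces of the $\bar K_k$. W.h.p., for all such $u$,
$$2u^\top Hu\ge\sum_k|V\bar K_k^\top u|^2-\frac{9\bar k\nu^3}J\ge\frac{(\rho-3\nu\sqrt{\bar k}/J)_+^2}{3\nu}-\frac{9\bar k\nu^3}J .$$
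For $J$ sufficiently large, the right side exceeds a positive constant. Since $H^\top u\in\mathcal U$,
$$|N_0^\top u|\ge|VH^\top u|-o_p(1)\ge(3\nu)^{-1/2}u^\top Hu-o_p(1).$$
As $\|\mathbf K\|\le C$, this proves (9). ∎

**Remark (unknown $r$).** The same proof works if $\check K_{i,k}$ is formed using any fixed upper bound for $r$. It gives $\sigma_{r+1}(N)=O_p(\sqrt{p/T})$ and, because $\theta\ge\rho\sqrt\lambda$, also $\sigma_r(N)\ge c\sqrt\lambda$ w.h.p. So in regime II the number of singular values of $N$ above $(\lambda p/T)^{1/4}$ estimates $r$ consistently.

### Regime III

By induction from the definition of $\beta$, the joint law of the data on $\mathcal I_1$ and on the $L$ pieces is within total variation distance
$$\sum_l\beta(n_l)\le CL^3/T\to0$$
of the product of its marginals. In proving (13) below, we may therefore treat these data sets as independent.

Fix $k$ and condition on the data in $\mathcal I_1$, on the event $\|G\|\le C$. By stationarity, $Z=G\,\mathbb E(\zeta_t\zeta_{t-k}^\top)G^\top$ does not depend on $t$. By (12), its rank is at most $R$. Put
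$$Z_l=P_lZQ_l,\qquad E_l=\hat Z_l-Z_{l-1}=P_{l-1}G\Delta_lG^\top Q_{l-1},$$
where $\Delta_l$ is the centred average of $\zeta_t\zeta_{t-k}^\top$ on piece $l$.

Conditionally on the earlier pieces, for every unit vector $u$,
$$\mathbb E\|E_l\|_F^2\le Cq_l^2/n_l,\qquad\mathbb E|E_lu|^2+\mathbb E|E_l^\top u|^2\le Cq_l/n_l .$$
For $l=1$, these follow from the last two bounds in (6), because $q_1\ge d$. For $l\ge2$, sum the first bound in (6) over orthonormal bases of the ranges of $P_{l-1}$ and $Q_{l-1}$. These ranges have dimension at most $2q_l$.

Let $\Pi_l$ project onto the row space of $Z_{l-1}$. It has rank at most $R$ and is determined before piece $l$. Since $q_l\ge2R$, Weyl's inequality gives
$$\sigma_{q_l+1}(\hat Z_l)\le\sigma_{q_l+1-R}(E_l)\le\sqrt{2/q_l}\,\|E_l\|_F .$$
From $Z_{l-1}=(\hat Z_l-E_l)\Pi_l$ we obtain
$$\|(I-P_l)Z_{l-1}\|\le\sqrt{2/q_l}\,\|E_l\|_F+\|E_l\Pi_l\|_F .$$
The right side has expectation at most $C\sqrt{q_l/n_l}$. The same argument bounds $\|Z_{l-1}(I-Q_l)\|$.

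The projections are nested, so $Z_{l-1}-Z_l=(I-P_l)Z_{l-1}+P_lZ_{l-1}(I-Q_l)$. Summing over $l$,
$$\mathbb E\|Z-Z_L\|\le C\sum_l\sqrt{q_l/n_l}\le C\sqrt{d/T}\sum_{l\ge1}l\,2^{-l/2}\le C\sqrt{d/T}.$$
Since $Z_L(I-Q^{(k)})=0$, (12) now yields
$$\|VK_kV^\top(I-Q^{(k)})\|=O_p(\sqrt{d/T}).\tag{13}$$
The leading factor $V$ may be removed from (13), because the columns of $K_k$ lie in $\mathcal U$, where $V$ is bounded below by Lemma 7.

Take $N_0=[K_kV^\top Q^{(k)}]_k$. Each $Q^{(k)}$ has rank at most $2R$, so Lemma 4 on $\mathcal I_5$, with $B=V^\top Q^{(k)}$, proves (8). Apply Lemma 7 on the span of the row spaces of the $K_k$. Together with (13), it gives, w.h.p. and uniformly in $u\in\mathcal U$,
$$|N_0^\top u|\ge(3\nu)^{-1/2}|\mathbf K^\top u|-O_p(\sqrt{d/T})\,|u| .$$
Since $|\mathbf K^\top u|\ge\rho|u|$ on $\mathcal U$ and $\sqrt{d/T}=o(\rho)$, (9) follows. This completes the proof of Theorem 1. ∎

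## 8. Proof of Theorem 3

Let $a,b\in\mathbb R^p$ be orthonormal vectors with entries $O(p^{-1/2})$. Let $e_t,e_t'$ be i.i.d. standard normal sequences. Let $f_t,f_t'$ be Gaussian MA(1) sequences with variance 1 and lag-one covariance $1/2$. Take all four sequences independent.

We use Le Cam's two-point bound. If two models are at total variation distance at most $1/2$, then under one of them any given estimator errs by at least half the distance between their loading spaces, with probability at least $1/4$.

**(a)** For $0\le\phi\le1$, let
$$y_t=\sqrt s\,f_t(a+\phi b)+\sqrt v\,e_ta+\sqrt p\,e_t'b .$$
Conditions (A) and (M$_0$) hold, and (F$_{s,v}$) holds with $F=a$. The data are equivalent to $(a^\top y_t/\sqrt v,\ b^\top y_t/\sqrt p)_{t\le T}$, whose covariance is
$$C_\phi=I+\mathcal T\otimes w_\phi w_\phi^\top,\qquad w_\phi=(\sqrt{s/v},\ \phi\sqrt{s/p})^\top .$$
Here $\mathcal T$ is the covariance matrix of $(f_t)_{t\le T}$, and $\|\mathcal T\|_F^2\le2T$. Since $C_\phi,C_0\succeq I$, the symmetrized Kullback–Leibler divergence is
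$$\tfrac12\operatorname{tr}\{C_0^{-1}(C_\phi-C_0)C_\phi^{-1}(C_\phi-C_0)\}\le\tfrac12\|C_\phi-C_0\|_F^2\le\frac{3T\phi^2s^2}{pv}.$$
Take $\phi=\frac13\min\{1,\sqrt{pv}/(s\sqrt T)\}$. By Pinsker's inequality, the total variation distance from the model with $\phi=0$ is at most $1/2$. The two loading spaces are at distance $\phi/\sqrt{1+\phi^2}$, which proves (a).

**(b)** Let
$$y_t=\sqrt s\,f_ta+\sqrt p\,e_t(a+b).$$
Conditions (A) and (M$_0$) hold, and (F$_{s,s}$) holds with $F=a-b$. Put $\tau=2p/(s\sqrt T)$.

In the lag-one sample autocovariance, the factor–noise cross terms are $O_p(\sqrt{sp/T})$, and centring contributes $O_p(p/T)$. Both are $o_p(p/\sqrt T)$. In the basis $(a,b)$, this autocovariance is therefore proportional to
$$X=\begin{pmatrix}1+\tau\chi&\tau\chi\\\tau\chi&\tau\chi\end{pmatrix}+o_p(\tau),\qquad\chi=T^{-1/2}\sum_te_te_{t-1}\Rightarrow N(0,1).$$

The estimator of [CGY] is the leading eigenvector of $M=XX^\top$. If its angle with $a$ is $\vartheta$, then $|M_{12}|\le|\sin\vartheta|\operatorname{tr}M$. Here
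$$M_{12}=\tau\chi(1+2\tau\chi)+o_p(\tau+\tau^2),\qquad\operatorname{tr}M=O_p(1+\tau^2).$$
The limit law of $\chi$ has no atoms, so $(\tau+\tau^2)/|M_{12}|=O_p(1)$. Hence $\min(1,\tau)/|\sin\vartheta|=O_p(1)$.

**(c)** Define $\omega$ by $\omega^{1-1/\gamma}=T^{-1/2}/8$, and let $q=\lceil\omega^{-(1-2/\gamma)}\rceil$. Let $\iota_t$ be constant on consecutive runs of length $q$. Its values on different runs are independent Bernoulli($\omega$) variables, independent of the other sequences. Put
$$w_t=\frac{\iota_te_t-\iota_{t-1}e_{t-1}}{\sqrt{2\omega}},\qquad y_t=\sqrt s\,f_ta+\sqrt s\,(f_t'+w_t)b .$$
The process $w_t$ has variance 1, lag-one covariance $-1/2$, and no other autocovariance. Thus $f_t'+w_t$ is white noise of variance 2. The model is weakly stationary, has loading $a$, and satisfies $\|\Sigma_\varepsilon\|=2s$ and (F$_{s,s}$) with $F=a$.

Since $\|w_t\|_{2\gamma}^2\le C\omega^{1/\gamma-1}\le C\sqrt T\le Cp/s$, the coordinates of $y_t$ have bounded $L^{2\gamma}$ norms. At distance $j\ge2$, past and future share at most one Bernoulli variable, and they share none if $j>q$. Hence
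$$\sum_j\beta(j)^{1-2/\gamma}\le1+q(2\omega)^{1-2/\gamma}\le C .$$
This gives both (A) and $\beta(j)\le C/j$.

Interchanging $a$ and $b$ gives a second model, with loading $b$. The two models have the same conditional law on the event $\iota_0=\dots=\iota_T=0$. The complement of this event has probability at most
$$\omega(T/q+2)\le T\omega^{2-2/\gamma}+2\omega<\tfrac12 .$$
So under one of the two models, any given estimator has error at least $1/2$ with probability at least $1/4$. ∎

## References

- [AK] J. Angrist and A. Krueger. Split-sample instrumental variables estimates of the return to schooling. *J. Bus. Econom. Statist.* 13 (1995).
- [AW] R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory* 48 (2002).
- [B] H. Berbee. *Random Walks with Stationary Increments and Renewal Theory.* Mathematisch Centrum, 1979.
- [CGY] J. Chang, B. Guo and Q. Yao. High dimensional stochastic regression with latent factors, endogeneity and nonlinearity. *J. Econometrics* 189 (2015). arXiv:1310.1990.
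- [CYZ] R. Chen, D. Yang and C.-H. Zhang. Factor models for high-dimensional tensor time series. *J. Amer. Statist. Assoc.* 117 (2022).
- [DP] H. Dehling and W. Philipp. Almost sure invariance principles for weakly dependent vector-valued random variables. *Ann. Probab.* 10 (1982).
- [GT1] Z. Gao and R. Tsay. Modeling high-dimensional time series: a factor model with dynamically dependent factors and diverging eigenvalues. *J. Amer. Statist. Assoc.* 117 (2022).
- [GT2] Z. Gao and R. Tsay. Modeling high-dimensional dependent data in the presence of many explanatory variables and weak signals. arXiv:2412.04736.
- [KKS] Z. Karnin, T. Koren and O. Somekh. Almost optimal exploration in multi-armed bandits. *ICML* (2013).
- [KM] V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* (2015).
- [LYB] C. Lam, Q. Yao and N. Bathia. Estimation of latent factors for high-dimensional time series. *Biometrika* 98 (2011).
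- [M] S. Minsker. Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. *Ann. Statist.* 46 (2018).
- [QWYZ] X. Qiao, Z. Wang, Q. Yao and B. Zhang. Weight-calibrated estimation for factor models of high-dimensional time series. arXiv:2505.01357.
- [V] H. Vinod. Canonical ridge and econometrics of joint production. *J. Econometrics* 4 (1976).
- [ZC] D. Zhao and J. Chen. Factor model estimation for high-dimensional time series with heteroskedastic noise. arXiv:2610.00766.
- [ZPYZ] B. Zhang, G. Pan, Q. Yao and W. Zhou. Factor modelling for clustering high-dimensional time series. arXiv:2101.01908.
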